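\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Av}{Av}

\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\stufe}{\mathcal N}
\newcommand{\Fun}{\mathcal F}
\newcommand{\Pair}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Hecke relations for Siegel Eisenstein series]
{A short proof of the Hecke relations for Siegel Eisenstein series of
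arbitrary degree, level, and character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walling's formulas for the Hecke operators on Siegel
Eisenstein series, including the explicit eigenvalues and, for square-free
level, the diagonalization at all primes and multiplicity one. Each operator is
reduced to a finite sum at a single prime. At primes dividing the level, this
sum is evaluated by sorting symmetric matrices over a finite field according to
their radicals.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke theory of elliptic Eisenstein series can be read off from their
Fourier expansions, whose coefficients are divisor sums twisted by two Dirichlet
characters (see \cite{Ogg}). For Siegel Eisenstein series with level and
character, the Fourier coefficients are much harder to compute than the
eigenvalues, and one works instead with the series themselves.

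Diagonalizability at primes not dividing the level goes back to Evdokimov
\cite{E} and Freitag \cite{F}, and B\"ocherer \cite{B} treated $T(q)$ for prime
level $q$ and trivial character. The general formulas are due to Walling, first
in degree 2 \cite{Wal2} and then in every degree \cite{Wal}. She applies the
matrices of \cite{HW} to the terms of an Eisenstein series, and then finds all
terms and matrices that produce a prescribed term. For $T_j(q^2)$, with $q$
dividing the level, this takes several pages of block matrices and two special
counting lemmas. We know of later proofs for two parts of her results. Dickson
\cite{D} uses the Siegel lowering operator to obtain recursions for the
eigenvalues at primes not dividing a square-free level. Gunji \cite[\S2]{G}
evaluates $T(q)$ for odd prime level $q$ and trivial or quadratic character, by
a calculation in the degenerate principal series.

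In this paper we prove all of Walling's relations and eigenvalue formulas
(Theorems 4.1, 4.4, 5.2, 5.4 of \cite{Wal} and their corollaries) for degree
$n$, weight $k>n+1$, level $\stufe$ and character $\chi$. We start from the
standard principle, also used by Gunji, that a Hecke operator acts on an
Eisenstein series through the function being summed. In \S3 we express this in
classical terms and reduce each operator at $p$ to a finite sum at $p$. Apart
from a scalar, the weight and all the other primes enter this sum through a
single number $z$ (Proposition \ref{local}).

In \S4 the level is square-free, and the natural basis $\{\E_\sigma\}$ is
indexed by factorizations $\sigma=(\stufe_0,\ldots,\stufe_n)$ of $\stufe$. For
primes $q|\stufe$ we compute the matrices of $T(q)$ and $T_j(q^2)$ on this basis
(Theorems \ref{Tq} and \ref{Tjq}). We obtain a basis $\{\widetilde\E_\sigma\}$
of simultaneous eigenforms with explicit eigenvalues, and multiplicity one
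follows from
$$|\lambda_\sigma(q)|=q^{kd-d(d+1)/2}\qquad(q|\stufe_d)$$
(Corollaries \ref{diagonal} and \ref{eigenq}). For $T(q)$ the local calculation
is in substance Gunji's. The main simplification is for $T_j(q^2)$: we show that
its matrix comes from one count of subspaces and two applications of the count
of symmetric matrices by their radicals.

In \S5 the level is arbitrary and $p\nmid\stufe$. We evaluate $T(p)$ and
$T_j(p^2)$ on the natural basis in terms of Walling's action of
$\U_\stufe\times\U_\stufe$, where $\U_\stufe=(\Z/\stufe\Z)^\times$ (Theorems
\ref{Tp} and \ref{Tjp}). On the subspace where this group acts by
$\psi(v,w)=\psi_1(v)\psi_2(w)$, the operator $T(p)$ and her operators
$T'_j(p^2)$ are the scalars
\begin{align}
\lambda_\psi(p)&=\psi_1(p)\overline\psi_2(p^n)
 \prod_{i=1}^n\big(\psi_2\chi(p)p^{k-i}+1\big),\label{lam}\\
\lambda'_{j;\psi}(p^2)&=\bbeta_p(n,j)\,p^{(k-n)j+j(j-1)/2}\chi(p^j)
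 \prod_{i=1}^j\big(\psi_2\chi(p)p^{k-i}+1\big),\label{lamj}
\end{align}
where $\bbeta_p$ is the Gaussian binomial coefficient (Corollaries \ref{eigenp}
and \ref{eigenjp}). Here Proposition \ref{local} leaves only the classical count
of triangular coset representatives in level 1 (compare \cite[Chapter 3]{AZ} and
\cite{HW}), which we include, and \eqref{lamj} is a cancellation in a product of
power series. The counting lemmas are in \S6. The only results we quote are the
textbook facts listed in \S2.

The proofs apply equally to the non-holomorphic series with $k+\Re s>n+1$. One
replaces each factor $\det(\cdot)^{\pm k}$ by
$\det(\cdot)^{\pm k}|\det(\cdot)|^{\pm s}$, and $k$ by $k+s$ in the remaining
exponents of positive real numbers.

\section{Notation and Hecke operators}

Fix $n,k,\stufe\in\Z_+$ with $k>n+1$, and a character $\chi$ modulo $\stufe$
with $\chi(-1)=(-1)^k$, as in \cite{Wal}. If $Q|\stufe$ and $(Q,\stufe/Q)=1$,
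then $\chi_Q$ is the component of $\chi$ modulo $Q$. We write $\F_p=\Z/p\Z$.
The $n\times n$ blocks of a symplectic similitude are named
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. For a ring
$\mathcal R$, the subgroup $P(\mathcal R)$ of $Sp_n(\mathcal R)$ defined by
$C=0$ is generated by the matrices
$$m(G)=\begin{pmatrix}G&0\\0&{}^tG^{-1}\end{pmatrix},\quad
u(Y)=\begin{pmatrix}I&Y\\0&I\end{pmatrix}\qquad
(G\in GL_n(\mathcal R),\ Y\in\mathcal R^{n,n}_{\sym}).$$
Let $\Gamma(\stufe)$ be the principal congruence subgroup of $Sp_n(\Z)$, and
$\Gamma=\Gamma_0(\stufe)$ the subgroup defined by $C\equiv0\ (\stufe)$. On
$\Gamma$ and on $P(\Z/\stufe\Z)$ put $\chi(\gamma)=\chi(\det D)$.

We use the following standard facts (see \cite{AZ}, \cite{Fb}).
\begin{enumerate}
\item[(F1)] The groups $SL_n(\Z)$ and $Sp_n(\Z)$ map onto $SL_n(\Z/t\Z)$ and
$Sp_n(\Z/t\Z)$ for every $t\in\Z_+$.
\item[(F2)] An integral $n\times2n$ matrix $(M\ N)$ is the lower half of an
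element of $Sp_n(\Z)$ if and only if $M\,{}^tN$ is symmetric and $(M\ N)$ has
rank $n$ modulo every prime.
\item[(F3)] For real $t>n+1$ and $\tau$ in the Siegel upper half-space, the sum
of $|\det(M\tau+N)|^{-t}$ over these pairs, modulo $GL_n(\Z)$ on the left,
converges.
\item[(F4)] If $g$ is an integral symplectic similitude with multiplier $\nu>0$,
then $Sp_n(\Z)gSp_n(\Z)$ contains a matrix
$\diag(a_1,\ldots,a_n,d_1,\ldots,d_n)$ with positive entries, $a_id_i=\nu$ and
$a_1|\cdots|a_n|d_n$.
\end{enumerate}

For a similitude $g$ with positive multiplier, put
$$(F|g)(\tau)=(\det g)^{k/2}\det(C\tau+D)^{-k}F\big((A\tau+B)(C\tau+D)^{-1}\big).$$
Let $p$ be a prime, $0\le j\le n$ and $X_j=\diag(pI_j,I_{n-j})$. To each Hecke
operator $T$ at $p$ we attach a matrix $\delta$ and a constant $c_T$:
$$\begin{array}{lll}
T=T(p):&\delta=\diag(pI_n,I_n),&c_T=p^{n(k-n-1)/2};\\[2pt]
T=T_j(p^2):&\delta=m(X_j),&c_T=p^{j(k-n-1)}.
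\end{array}$$
The group $H=Sp_n(\Z)\cap\delta Sp_n(\Z)\delta^{-1}$ contains $\Gamma(p^2)$. If
$\gamma\in\Gamma\cap H$, then $\delta^{-1}\gamma\delta\in\Gamma$ and
$\chi(\delta^{-1}\gamma\delta)=\chi(\gamma)$. On functions $F$ with
$F|\gamma=\chi(\gamma)F$ for all $\gamma\in\Gamma$, the operators of \cite{Wal}
are
\begin{equation}\label{hecke}
F|T=c_T\sum_{\gamma\in\Gamma/(\Gamma\cap H)}\chi(\gamma)\,F|(\gamma\delta)^{-1}.
\end{equation}
We write $\Av_Y$ for the mean value of a periodic function of an integral
symmetric matrix $Y$.

\begin{prop}\label{cosets}
Suppose $p=q$ divides $\stufe$, and let
$\K_j=SL_n(\Z)\cap X_jSL_n(\Z)X_j^{-1}$. For any function $\xi$ on
$\Gamma/(\Gamma\cap H)$,
$$\sum_\gamma\xi(\gamma)=\begin{cases}
q^{n(n+1)/2}\Av_Y\xi(u(Y))&\text{if }T=T(q),\\[2pt]
q^{j(n+1)}\sum_{G\in SL_n(\Z)/\K_j}\Av_Y\xi(u(Y)m(G))&\text{if }T=T_j(q^2).
\end{cases}$$
Moreover, $T(q)$ commutes with $T_j(q^2)$.
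\end{prop}

\begin{proof}
Let $\gamma\in\Gamma$, so $D$ is invertible modulo $q^2$. Choose a symmetric
$Y\equiv BD^{-1}\ (q^2)$, and $G\in SL_n(\Z)$ with ${}^tGD$ diagonal modulo
$q^2$. Modulo $q^2$, the matrix $(u(Y)m(G))^{-1}\gamma$ has $B=0$ and $A,D$
diagonal, so it lies in $H$. Thus every coset meets the group of all products
$m(G)u(Y)=u(GY\,{}^tG)m(G)$ with $G\in SL_n(\Z)$ and $Y$ integral. For $T(q)$,
such a product lies in $H$ exactly when $q|Y$. For $T_j(q^2)$, it lies in $H$
exactly when $G\in\K_j$ and $Y\in X_j\Z^{n,n}_{\sym}X_j$, a lattice of index
$q^{j(n+1)}$. This gives the two sums.

The matrices $\delta=\diag(qI,I)$ and $m(GX_j)$ commute, and each conjugates
$u(\Z^{n,n}_{\sym})$ into itself. Hence the product of $T(q)$ and $T_j(q^2)$, in
either order, sends $F$ to
$q^{nk/2+jk}\sum_G\Av_YF|(u(Y)m(GX_j)\delta)^{-1}$.
\end{proof}

Put $[r]!=\prod_{i=1}^r(p^i-1)$. The number of $r$-dimensional subspaces of
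$\F_p^t$ is $\bbeta(t,r)=\bbeta_p(t,r)=[t]!/([r]!\,[t-r]!)$, taken to be $0$
unless $0\le r\le t$. Gauss's binomial theorem states that
\begin{equation}\label{gauss}
\sum_{r=0}^t\bbeta(t,r)p^{r(r-1)/2}x^{t-r}y^r=\prod_{i=0}^{t-1}(x+p^iy).
\end{equation}
Let $\sym_p(t)$ be the number of invertible symmetric $t\times t$ matrices over
$\F_p$; the empty matrix counts as invertible, with determinant 1.

Now let $p=q$ divide $\stufe$ exactly once. Let $\Y(b,c)$ be the space of
symmetric matrices of size $b+c$ over $\F_q$ whose lower right $c\times c$ block
is zero. Let $\sym_q^\chi(b,c)$ be the sum of $\chi_q(\det V)$ over the
invertible $V\in\Y(b,c)$, and put $\sym_q^\chi(b)=\sym_q^\chi(b,0)$. Scaling the
first row and column of $V$, or all of $V$, shows that for $b+c>0$ this sum
vanishes unless $\chi_q^2=\chi_q^{b+c}=1$. In particular, it is unchanged when
$\chi$ is replaced by $\overline\chi$. Define
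\begin{equation}\label{rho}
\brho_d(b,c)=q^{-b(b+1)/2-bc}\sum_{x+y=d}
q^{x(c-y)}\bbeta(b,x)\bbeta(c,y)\sym_q^\chi(b-x,c-y),
\end{equation}
where $0\le x\le b$ and $0\le y\le c$. When $\chi_q=1$, this is the proportion
of matrices in $\Y(b,c)$ of nullity $d$ (see Lemma \ref{count}). In general,
\begin{equation}\label{vanish}
\begin{gathered}
\brho_d(b,c)=0\ \text{ unless either }d=b+c,\\
\text{or }d<b+c\text{ and }\chi_q^2=\chi_q^{b+c-d}=1.
\end{gathered}
\end{equation}

\section{Defining the Eisenstein series}

Let $\Pair(\mathcal R)$ be the set of lower halves $W=(M\ N)$ of elements of
$Sp_n(\mathcal R)$. The group $GL_n(\mathcal R)$ acts on it on the left, and the
symplectic similitudes act on the right. Every $W\in\Pair(\Q)$ factors as
$W=AW_0$ with $\det A>0$ and $W_0\in\Pair(\Z)$. Indeed, by (F2) we can take for
the rows of $W_0$ a basis of the integral vectors in the row space of $W$; and
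$W_0$ is unique up to $SL_n(\Z)$. If $W\in\Pair(\Z[1/p])$, then
$A\in GL_n(\Z[1/p])$, because $W$ and $W_0$ both have right inverses over
$\Z[1/p]$.

Let $\Fun(\stufe,\chi)$ be the space of functions $f:\Pair(\Z/\stufe\Z)\to\C$
such that
\begin{equation}\label{law}
f(AW\gamma)=\chi(\det A)\,\overline\chi(\gamma)f(W)\qquad
(\det A=\pm1,\ \gamma\in P(\Z/\stufe\Z)).
\end{equation}
This definition makes sense for any modulus and any character. Since our $\chi$
has $\chi(-1)=(-1)^k$, we can extend $f$ to $\Pair(\Q)$ by
$f^\sharp(AW_0)=(\det A)^kf(W_0)$ for $A\in GL_n(\Q)$, $W_0\in\Pair(\Z)$. Set
$$\E(f)(\tau)=\sum_{W\in GL_n(\Q)\backslash\Pair(\Q)}f^\sharp(W)\det(M\tau+N)^{-k}.$$
By (F3) this converges absolutely. For a rational similitude $g$ with positive
multiplier, the substitution $W\mapsto Wg$ gives
\begin{equation}\label{slash}
\E(f)|g^{-1}=(\det g)^{-k/2}\sum_Wf^\sharp(Wg)\det(M\tau+N)^{-k}.
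\end{equation}
In particular, $\E(f)|\gamma=\chi(\gamma)\E(f)$ for $\gamma\in\Gamma$. The
functions $\E(f)$ make up the space of Siegel Eisenstein series.

\begin{prop}\label{model}
{\rm(a)} The elements of $\Fun(\stufe,\chi)$ are exactly the functions on
$\Pair(\Z)$ that satisfy \eqref{law} for $A\in GL_n(\Z)$ and $\gamma\in\Gamma$.

{\rm(b)} The map $f\mapsto\E(f)$ is injective.
\end{prop}

\begin{proof}
(a) Suppose the lower halves $W,W'$ of $g,g'\in Sp_n(\Z)$ are congruent modulo
$\stufe$. Then $g'g^{-1}\equiv u(Y)\ (\stufe)$ for some $Y\in\Z^{n,n}_{\sym}$,
so $W'=W\gamma$ with $\gamma=g^{-1}u(-Y)g'\in\Gamma(\stufe)$. Now apply (F1).

(b) As $y\to\infty$, the quantity
$|\det(iyM+N)|^2=\det(y^2M\,{}^tM+N\,{}^tN)$ increases to infinity unless $M=0$.
So for $g\in Sp_n(\Z)$, dominated convergence in \eqref{slash} gives
$(\E(f)|g^{-1})(iyI)\to f((0\ I)g)$.
\end{proof}

We call the orbits of the action in \eqref{law} \emph{cusps}; by the proof of
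(a), they correspond to the sets $GL_n(\Z)W\Gamma$ in $\Pair(\Z)$. Let $f_W$ be
the element of $\Fun(\stufe,\chi)$ supported on the cusp of $W$ with $f_W(W)=1$.
It exists exactly when $AW=W\gamma$ implies
$\chi(\det A)=\overline\chi(\gamma)$; otherwise every $f$ vanishes at $W$, and
we put $f_W=0$. Write $\E_W=\E(f_W)$. With one $W$ taken from each cusp, the
nonzero $\E_W$ form the \emph{natural basis}.

Next we recall Walling's action of $\U_\stufe\times\U_\stufe$, extended from
pairs $(M\ I)$ to all pairs. With $\Delta_w=\diag(w,I_{n-1})$, put
$$(v,w)\cdot W=\Delta_wW\diag(v\Delta_w,\Delta_w^{-1}),\qquad
(R(v,w)f)(W)=f((v,w)^{-1}\cdot W).$$
Conjugation by these diagonal matrices preserves the groups and the characters
in \eqref{law}. So $R(v,w)$ acts on $\Fun(\stufe,\chi)$, hence on Eisenstein
series, and sends $\E_W$ to $\E_{(v,w)\cdot W}$. We say that $f$ and $\E(f)$
have \emph{type} $\psi$ if the group acts on $f$ by the character
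$\psi(v,w)=\psi_1(v)\psi_2(w)$. As the group is finite and abelian, functions
having a type span $\Fun(\stufe,\chi)$.

\begin{prop}\label{type}
If $f\ne0$ has type $\psi$, then for $v\in\U_\stufe$ and
$A\in GL_n(\Z/\stufe\Z)$,
$$f(vM\ \,N)=\overline\psi_1(v)f(M\ N),\qquad
f(AW)=\overline{\chi\psi_2}(\det A)f(W),\qquad\psi_1^2=\psi_2^n.$$
\end{prop}

\begin{proof}
The first identity is the definition. For the second, put $w=\det A$, so that
$f(AW)=f(\Delta_wW)$, and use $(1,w)\cdot W=\Delta_wWm(\Delta_w)$. The third
follows from these two, since $(v^2M\ \,N)=vW\,m(vI)$.
\end{proof}

The next proposition underlies all four evaluations in \S4 and \S5.

\begin{prop}\label{local}
Write $\stufe=Q\stufe'$, where $Q\ge1$ is a power of $p$ and $p\nmid\stufe'$.
Let $f'\in\Fun(\stufe',\chi_{\stufe'})$ have type $\psi$, and put
$$z=\chi_{\stufe'}(p)\psi_2(p)\,p^k.$$
Extend $h\in\Fun(Q,\chi_Q)$ to $\Pair(\Z[1/p])$ by $h^z(AW_0)=z^\ell h(W_0)$,
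where $\det A=p^\ell$ and $W_0\in\Pair(\Z)$. Then $\E(f'h)|T=\E(f'h_T)$, where
$h_T\in\Fun(Q,\chi_Q)$ is given on $\Pair(\Z)$ by
$$h_T(W)=\kappa_T\sum_{\gamma\in\Gamma_0(Q)/(\Gamma_0(Q)\cap H)}
\chi_Q(\gamma)\,h^z(W\gamma\delta),$$
with $\kappa_{T(p)}=\overline\psi_1(p)p^{-n(n+1)/2}$ and
$\kappa_{T_j(p^2)}=\chi_{\stufe'}(p^j)p^{j(k-n-1)}$.
\end{prop}

\begin{proof}
For $\gamma\in\Gamma_0(Q)$ and $A\in GL_n(\Z[1/p])$ with $\det A=\pm p^\ell$, we
have
\begin{equation}\label{lawz}
h^z(AW\gamma)=\chi_Q(\pm1)\,z^\ell\,\overline\chi_Q(\gamma)\,h^z(W).
\end{equation}
So each summand of $h_T$ depends only on the coset of $\gamma$, and
$h_T\in\Fun(Q,\chi_Q)$ by Proposition \ref{model}(a). For
$W=AW_0\in\Pair(\Z[1/p])$ with $\det A=p^\ell$, Proposition \ref{type} gives
$$(f'h)^\sharp(W)=p^{k\ell}f'(A^{-1}W)h(W_0)=f'(W)h^z(W).$$
By (F1) and the Chinese Remainder Theorem, the representatives $\gamma$ can be
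chosen in $\Gamma(\stufe')$, and they then represent $\Gamma/(\Gamma\cap H)$ as
well. For such $\gamma$ we have $f'(W\gamma\delta)=f'(W\delta)$. This equals
$\overline\psi_1(p)f'(W)$ for $T(p)$, and $\chi_{\stufe'}(p^j)f'(W)$ for
$T_j(p^2)$. Now apply \eqref{slash} to each term of \eqref{hecke}.
\end{proof}

Finally we describe the natural basis for square-free level. Write
$$(M\ N)\oplus(M'\ N')=\big(\diag(M,M')\ \ \diag(N,N')\big),\qquad
W_d=(I_d\ 0)\oplus(0\ I_{n-d}).$$
For a prime $q|\stufe$, let $h_d=h_{q,d}$ be the function $f_{W_d}$ in
$\Fun(q,\chi_q)$. For $\sigma=(\stufe_0,\ldots,\stufe_n)$ with
$\stufe_0\cdots\stufe_n=\stufe$, put $\sigma(q)=d$ if $q|\stufe_d$. Choose a
diagonal $M_\sigma$ with $M_\sigma\equiv\diag(I_d,0)\ (\stufe_d)$ for all $d$,
and write $f_\sigma,\E_\sigma$ for $f_W,\E_W$ with $W=(M_\sigma\ I)$.

\begin{prop}\label{basis}
Let $\stufe$ be square-free.

{\rm(a)} We have $h_{q,d}\ne0$ if and only if $d\in\{0,n\}$ or $\chi_q^2=1$. In
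that case, for $A_1\in GL_d(\F_q)$ and $A_2\in GL_{n-d}(\F_q)$,
\begin{equation}\label{value}
h_{q,d}\big((A_1\ 0)\oplus(0\ A_2)\big)=\chi_q(\det A_1)\overline\chi_q(\det A_2),
\end{equation}
and $h_{q,d}$ has type $\overline\chi_q(v^d)$ if $d<n$, and type
$\overline\chi_q(v^nw^2)$ if $d=n$.

{\rm(b)} The pairs $(M_\sigma\ I)$ represent the cusps, and
$f_\sigma=\prod_{q|\stufe}h_{q,\sigma(q)}$. Thus $f_\sigma$ has type
$$\psi_\sigma(v,w)=\overline\chi_{\stufe_n}(w^2)\prod_{d=1}^n\overline\chi_{\stufe_d}(v^d).$$
\end{prop}

\begin{proof}
Let $(M\ N)\in\Pair(\F_q)$ with $\rank M=d$. Using $SL_n(\F_q)$ on the left and
some $m(G)$ on the right, we make $M=\diag(I_d,0)$. Then
$N=\left(\begin{smallmatrix}N_1&N_2\\0&N_3\end{smallmatrix}\right)$ with $N_1$
symmetric and $N_3$ invertible. Some $u(Y)$ removes $N_1$ and $N_2$, and some
$m(G)$ turns $N_3$ into $I$. So the pairs with $\rank M=d$ form the orbit of
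$W_d$ under $SL_n(\F_q)\times P(\F_q)$.

If $AW_d=W_d\gamma$ with $\gamma\in P(\F_q)$, then comparing blocks gives
$$A=\begin{pmatrix}A_1&*\\0&A_2\end{pmatrix},\qquad
D=\begin{pmatrix}{}^tA_1^{-1}&*\\0&A_2\end{pmatrix},$$
where $D$ is the lower right block of $\gamma$. The condition
$\chi_q(\det A)=\overline\chi_q(\gamma)$ therefore reads $\chi_q^2(\det A_2)=1$.
If $d\in\{0,n\}$ and $\det A=\pm1$, it holds. If $0<d<n$, then $\det A_2$ takes
every value in $\F_q^\times$, already for diagonal $A$ of determinant 1. This
proves the criterion. Formula \eqref{value} holds because the pair in question
is $W_d\,m(\diag(A_1,{}^tA_2^{-1}))$. Since $R(v,w)$ preserves ranks, it
multiplies $h_d$ by a scalar, which we find by applying \eqref{value} to
$(v,w)^{-1}\cdot W_d$.

Part (b) follows by the Chinese Remainder Theorem, since
$(M_\sigma\ I)\equiv W_d\,u(\diag(I_d,0))\ (q)$ for $d=\sigma(q)$.
\end{proof}

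\noindent{\bf Remark.}
The series of \cite{Wal} attached to $W$ is summed over $SL_n(\Z)$-classes. It
equals $2\E_W$ if $SL_n(\Z)W\Gamma=GL_n(\Z)W\Gamma$, and $\E_W$ otherwise. This
factor is invariant under $W\mapsto(v,w)\cdot W$ and is always 2 for square-free
level, so it affects none of the formulas below.

\section{Hecke operators on Eisenstein series of square-free level}

In this section $\stufe$ is square-free. Fix a prime $q|\stufe$ and a
factorization $\sigma'=(\stufe'_0,\ldots,\stufe'_n)$ of $\stufe'=\stufe/q$. Let
$\sigma_d$ be obtained from $\sigma'$ by replacing $\stufe'_d$ with
$q\stufe'_d$, and fix $d$ with $\E_{\sigma_d}\ne0$. We apply Proposition
\ref{local} with $p=Q=q$, $f'=f_{\sigma'}$ and $h=h_d$. The numbers $z$ and
$\varepsilon=\overline\psi_1(q)$ are then
$$z=\chi_{\stufe'}(q)\overline\chi_{\stufe'_n}(q^2)\,q^k,\qquad
\varepsilon=\prod_{i=1}^n\chi_{\stufe'_i}(q^i),$$
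and we obtain
$$\E_{\sigma_d}|T=\sum_{e=0}^nh_T(W_e)\,\E_{\sigma_e}.$$

To compute $h_T(W_e)$, define for symmetric $e\times e$ matrices $S$ over
$\Z[1/q]$
\begin{equation}\label{Phi}
\Phi(S)=h^z\big((I_e\ S)\oplus(0\ I_{n-e})\big).
\end{equation}
Since $(I\ S)u(Y)=(I\ \,S+Y)$ and $G(I\ S)m(G^{-1})=(I\ \,GS\,{}^tG)$, we see
from \eqref{lawz} that
\begin{equation}\label{inv}
\Phi(S+Y)=\Phi(S)=\Phi(GS\,{}^tG)\qquad(Y\in\Z^{e,e}_{\sym},\ G\in GL_e(\Z)).
\end{equation}
Let $g=\diag(A_1,A_2,D_1,D_2)$ be a diagonal similitude whose entries are powers
of $q$, with $A_1,D_1$ of size $e$. If $Y_e$ is the upper left $e\times e$ block
of $Y$, then
$$W_e\,u(Y)g=\begin{pmatrix}A_1&0&Y_eD_1&*\\0&0&0&D_2\end{pmatrix}.$$
A row operation removes the block $*$, so
\begin{equation}\label{reduce}
h^z(W_e\,u(Y)g)=z^\ell\,\Phi(A_1^{-1}Y_eD_1),\qquad q^\ell=\det A_1\det D_2.
\end{equation}
The mean values of $\Phi$ that we need are computed in Lemma \ref{mean}.

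\begin{thm}\label{Tq}
We have
$$\E_{\sigma_d}|T(q)=\varepsilon z^d\sum_{e=d}^n
q^{-e(e+1)/2}\bbeta_q(e,d)\sym_q^\chi(e-d)\,\E_{\sigma_e}.$$
\end{thm}

\begin{proof}
By Proposition \ref{cosets} in level $q$ and \eqref{reduce},
$h_T(W_e)=\varepsilon z^e\Av_Y\Phi(Y_e/q)$. By Lemma \ref{mean}(a) with $r=c=0$,
this is $\varepsilon z^d\brho_d(e,0)$.
\end{proof}

\begin{cor}\label{diagonal}
The space of Eisenstein series has a basis $\{\widetilde\E_\sigma\}$, indexed by
the $\sigma$ with $\E_\sigma\ne0$, of the form
$$\widetilde\E_\sigma=\sum_\alpha\Big(\prod_{q|\stufe}a_{\sigma,q}(\alpha(q))\Big)\E_\alpha.$$
Here $a_{\sigma,q}(\sigma(q))=1$, and the sum is over those $\alpha$ with
$\E_\alpha\ne0$, $\psi_\alpha=\psi_\sigma$ and $\alpha(q)\ge\sigma(q)$ for all
$q|\stufe$. For each prime $q|\stufe$, writing $\sigma=\sigma_d$ as above,
$$\widetilde\E_\sigma|T(q)=\lambda_\sigma(q)\widetilde\E_\sigma,\qquad
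\lambda_\sigma(q)=\varepsilon z^dq^{-d(d+1)/2}.$$
The numbers $|\lambda_\sigma(q)|$ determine $\sigma$, so every simultaneous
eigenspace of the operators $T(q)$, $q|\stufe$, has dimension one.
\end{cor}

\begin{proof}
By Proposition \ref{basis}, the functions of a given type $\psi$ form a tensor
product $\bigotimes_{q|\stufe}V_q$, where $V_q$ is spanned by those $h_{q,d}$
whose type is the $q$-component of $\psi$. By \eqref{vanish}, the coefficient
$\brho_d(e,0)$ vanishes unless $h_d$ and $h_e$ have the same type. Also
$\varepsilon$ and $z$ depend only on $\psi$ and $q$. Hence $T(q)$ acts on the
factor $V_q$ alone, by a triangular matrix. Its diagonal entries
$\varepsilon z^dq^{-d(d+1)/2}$ have absolute values $q^{kd-d(d+1)/2}$, which
increase strictly with $d$ because $k>n$. So for each nonzero $h_{q,d}\in V_q$,
back substitution gives a unique eigenvector $\widetilde h_{q,d}\in V_q$ that
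equals $h_{q,d}$ plus a combination of the $h_{q,e}$ with $e>d$. Take
$\psi=\psi_\sigma$ and
$\widetilde\E_\sigma=\E\big(\prod_q\widetilde h_{q,\sigma(q)}\big)$.
\end{proof}

\begin{thm}\label{Tjq}
For $0\le j\le n$ we have
$\E_{\sigma_d}|T_j(q^2)=\sum_{e=d}^nC_j(d,e)\E_{\sigma_e}$, where
\begin{align*}
C_j(d,e)=\chi_{\stufe'}(q^j)q^{jk}\sum_{0\le b\le a\le e}
&z^{a+b+d-e-j}\,q^{(e-a)(j-a)}\bbeta_q(e,a)\bbeta_q(n-e,j-a)\\
&\cdot\brho_b(a,0)\,\brho_d(b,e-a).
\end{align*}
\end{thm}

\begin{proof}
By Proposition \ref{cosets} in level $q$,
$$h_T(W_e)=\chi_{\stufe'}(q^j)q^{jk}\sum_{G\in SL_n(\Z)/\K_j}
\Av_Yh^z\big(W_e\,u(Y)m(GX_j)\big).$$
Let $J_i$ be the span of the first $i$ standard row vectors in $\F_q^n$. The
stabilizer of $J_j$ in $SL_n(\Z)$ is $\K_j$, so the cosets $G\K_j$ correspond to
the $j$-dimensional subspaces $J=J_jG^{-1}$. By putting a basis of $J$ in
echelon form, we can take $G=L\pi$, with $L$ lower unitriangular and
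$\pi\in SL_n(\Z)$ a signed permutation matrix. Let $a=\dim(J\cap J_e)$. As $L$
preserves $J_e$, the diagonal matrix $X=\pi X_j\pi^{-1}$ has exactly $a$ entries
$q$ among its first $e$ entries. Now
$$W_e\,u(Y)m(GX_j)=W_e\,m(L)\,u(L^{-1}Y\,{}^tL^{-1})\,m(X)\,m(\pi),$$
and $W_e\,m(L)\in SL_n(\Z)W_e$. So by \eqref{lawz}, \eqref{reduce} and
\eqref{inv}, the term belonging to $G$ is
$$\Av_Yh^z\big(W_e\,u(Y)m(X)\big)=z^{2a-j}\Av_Y\Phi(Z^{-1}Y_eZ^{-1}),
\qquad Z=\diag(qI_a,I_{e-a}).$$
Lemma \ref{mean}(b) evaluates this mean. By Lemma \ref{count}(a), a given $a$
occurs for $q^{(e-a)(j-a)}\bbeta(e,a)\bbeta(n-e,j-a)$ subspaces $J$. Hence
$h_T(W_e)=C_j(d,e)$, and this is zero for $e<d$ by \eqref{vanish}.
\end{proof}

\begin{cor}\label{eigenq}
For $\sigma=\sigma_d$ we have
$\widetilde\E_\sigma|T_j(q^2)=\lambda_{j;\sigma}(q^2)\widetilde\E_\sigma$, where
$$\lambda_{j;\sigma}(q^2)=q^{jd}\sum_{a=0}^jq^{a(2k-2d-j+a-1)}
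\chi_{\stufe'_0}(q^{2a})\chi_{\stufe'_n}(q^{2(j-a)})
\bbeta_q(d,a)\bbeta_q(n-d,j-a).$$
\end{cor}

\begin{proof}
By \eqref{vanish}, if $e>d$ and $C_j(d,e)\ne0$ then $\chi_q^2=\chi_q^{e-d}=1$.
So $T_j(q^2)$ also acts on the factor $V_q$ alone, by a triangular matrix. It
commutes with $T(q)$, whose eigenvalues on $V_q$ are distinct. Hence it
multiplies $\widetilde h_{q,d}$ by $C_j(d,d)$. Only the terms with $b=a$
contribute to $C_j(d,d)$, and $\brho_a(a,0)\brho_d(a,d-a)=q^{-a(d+1)}$. It
remains to insert the value of $z$, using $\chi_{\stufe'_i}^2=1$ for $0<i<n$.
\end{proof}

\noindent{\bf Remark.}
Theorems \ref{Tq} and \ref{Tjq} agree term by term with Theorems 4.1 and 4.4 of
\cite{Wal}, where $t=e-d$. The symbol $\overline\chi_{\stufe/q}(M,N)$ used there
is $f_{\sigma'}(M\ N)$. So by Proposition \ref{type} the character factor in the
first of those theorems is $\varepsilon(z/q^k)^d$, as required. For the second,
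put $c=e-a$, expand $\brho_d(b,c)$ by \eqref{rho}, and set
$$d_1=x,\quad d_5=b-x,\quad d_8=c-y,\quad\ell=2d_1+d_5-d_8.$$
Then $a=t+d_1-d_8$, $b=d_1+d_5$ and $c=d-d_1+d_8$. The corresponding term of
$C_j(d,e)$ is the product of the character factor
$\chi_{\stufe'}(q^j)(z/q^k)^{\ell-j}$, of
\begin{gather*}
\bbeta(d+t,t)\bbeta(d,d_1)\bbeta(t,d_5)\bbeta(t-d_5,d_8)\,
\bbeta(n-d-t,d_1+n-d-j-d_8)\\
\cdot\sym_q^\chi(t-d_5-d_8)\sym_q^\chi(d_5,d_8),
\end{gather*}
and of a power of $q$. (The first four factors here are a regrouping of
$\bbeta(e,a)\bbeta(a,b)\bbeta(b,x)\bbeta(c,y)$.) The exponent of $q$ is
\begin{align*}
&k\ell+c(j-a-b)+d_1d_8-\tfrac{a(a+1)}2-\tfrac{b(b+1)}2\\
&\quad=(j-t)d-\tfrac{t(t+1)}2+(k-d)\ell+d_1(d_1-d_8-j-1)\\
&\qquad+d_8(j-d_5)-\tfrac{d_5(d_5+1)}2+\tfrac{d_8(d_8+1)}2,
\end{align*}
and the term vanishes unless $d_1+d_5\le j$ and $d_8\le d_5$. Thus $C_j(d,d+t)$
is the coefficient $A_j(d,t)$ of \cite{Wal}.

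\section{Hecke operators on Eisenstein series of arbitrary level}

Now let $\stufe$ be arbitrary and $p\nmid\stufe$. We apply Proposition
\ref{local} with $Q=1$ and $h=1$, and evaluate the constant $h_T$ at $(0\ I)$.
Thus $T$ acts on the series of type $\psi$ by the scalar
\begin{equation}\label{scalar}
\kappa_T\sum_gh^z((0\ I)g),\qquad z=\chi\psi_2(p)p^k,
\end{equation}
where $g$ runs over $Sp_n(\Z)\delta Sp_n(\Z)/Sp_n(\Z)$. Let $\nu$ be the
multiplier of $\delta$. Factoring $(0\ I)g$ as in \S3 shows that each coset has
a representative
$$g=\begin{pmatrix}A&AS\\0&D\end{pmatrix},\qquad
D=\nu\,{}^tA^{-1},\quad\det D=p^\ell,\quad S\in\Q^{n,n}_{\sym},$$
and this coset contributes $z^\ell$ to the sum. It is specified by the lattice
$\Omega=A\Z^n$ and, once $A$ is chosen, by $S$ modulo $\Z^{n,n}_{\sym}$. The
double coset is stable under $m(GL_n(\Z))$ on both sides, so in counting the
possible $S$ we may take $A$ diagonal.

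\begin{thm}\label{Tp}
For every $W\in\Pair(\Z/\stufe\Z)$,
$$\E_W|T(p)=\sum_{r=0}^n\chi(p^{n-r})p^{k(n-r)-(n-r)(n+r+1)/2}
\bbeta_p(n,r)\,\E_{(p,p^{-r})\cdot W}.$$
\end{thm}

\begin{proof}
By (F4), the double coset consists of all integral similitudes with multiplier
$p$. So $p\Z^n\subseteq\Omega\subseteq\Z^n$. There are $\bbeta(n,r)$ such
lattices of index $p^r$. For these we take $A=X_r$; then $\ell=n-r$, and $AS$ is
integral for $p^{r(r+1)/2}$ classes $S$. Hence \eqref{scalar} equals
\begin{equation}\label{sumTp}
\overline\psi_1(p)p^{-n(n+1)/2}\sum_{r=0}^n\bbeta(n,r)p^{r(r+1)/2}z^{n-r}.
\end{equation}
Since $\psi_1^2=\psi_2^n$, we have
$\overline\psi_1(p)\psi_2(p^{n-r})=\psi(p,p^{-r})$. So $T(p)$ agrees with the
asserted combination of the operators $R(p,p^{-r})$ on series of each type, and
therefore on all Eisenstein series.
\end{proof}

Following \cite{Wal}, set
$\E_{W,\psi}=\sum_{v,w\in\U_\stufe}\overline\psi(v,w)\E_{(v,w)\cdot W}$.

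\begin{cor}\label{eigenp}
Take one $W$ from each orbit of $\U_\stufe\times\U_\stufe$ on the cusps. The
nonzero $\E_{W,\psi}$ form a basis of the space of Eisenstein series, and
$\E_{W,\psi}|T(p)=\lambda_\psi(p)\E_{W,\psi}$ with $\lambda_\psi(p)$ as in
\eqref{lam}. If $\stufe$ is square-free, then $T(p)$ multiplies both $\E_\sigma$
and $\widetilde\E_\sigma$ by
$$\prod_{d=1}^n\chi_{\stufe_d}(p^d)\cdot
\prod_{i=1}^n\big(\chi(p)\overline\chi_{\stufe_n}(p^2)p^{k-i}+1\big).$$
\end{cor}

\begin{proof}
The series $\E_{W,\psi}$ has type $\psi$. So for fixed $W$ the nonzero ones are
independent, and by Fourier inversion they span the same space as the
$\E_{(v,w)\cdot W}$. Different orbits involve disjoint parts of the natural
basis. By \eqref{gauss}, the sum \eqref{sumTp} equals
$\overline\psi_1(p)\prod_{i=1}^n(p^{-i}z+1)$, which is \eqref{lam} because
$\overline\psi_1=\psi_1\overline\psi_2^{\,n}$. For square-free level,
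$\E_\sigma$ and $\widetilde\E_\sigma$ have type $\psi_\sigma$.
\end{proof}

\begin{thm}\label{Tjp}
For every $W\in\Pair(\Z/\stufe\Z)$ and $0\le j\le n$,
\begin{align*}
\E_W|T_j(p^2)=\bbeta_p(n,j)\sum_{r+s\le j}
&\chi(p^{j-r+s})p^{k(j-r+s)-(j-r)(n+1)}\bbeta_p(j,r)\bbeta_p(j-r,s)\\
&\cdot\sym_p(j-r-s)\,\E_{(1,p^{s-r})\cdot W}.
\end{align*}
\end{thm}

\begin{proof}
By (F4), the double coset consists of all $g\in Sp_n(\Q)$ such that $pg$ is
integral and has rank $j$ modulo $p$. So
$p\Z^n\subseteq\Omega\subseteq p^{-1}\Z^n$. Let $\Lambda=\Omega\cap\Z^n$ have
index $p^r$ in $\Z^n$ and $p^s$ in $\Omega$. There are $\bbeta(n,r)$ choices for
$\Lambda$. Then $\Omega/\Lambda$ is any $s$-dimensional subspace of
$p^{-1}\Lambda/\Lambda$ that meets $\Z^n/\Lambda$ trivially, so Lemma
\ref{count}(a) gives $p^{rs}\bbeta(n-r,s)$ choices for $\Omega$.

Take $A=\diag(pI_r,I_{n-r-s},p^{-1}I_s)$, so that $\ell=s-r$. The matrix $pAS$
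is integral exactly when, modulo integral matrices,
$$S=\begin{pmatrix}S_0/p^2&S_2/p&0\\{}^tS_2/p&S_1/p&0\\0&0&0\end{pmatrix}$$
with $S_0,S_1,S_2$ integral. Modulo $p$ we have $pA\equiv\diag(0,0,I_s)$ and
$pD\equiv\diag(I_r,0,0)$, and so $pg$ has rank $r+s+\rank S_1$. There are
$p^{r(r+1)+r(n-r-s)}$ choices for $(S_0,S_2)$. By Lemma \ref{count} with $c=0$,
there are $\bbeta(n-r-s,t)\sym_p(t)$ choices for $S_1$ of rank $t=j-r-s$. With
$\kappa=\chi(p)p^{k-n-1}$, the scalar \eqref{scalar} is therefore
\begin{equation}\label{sumTj}
\kappa^j\frac{[n]!}{[n-j]!}\sum_{r+s+t=j}
\frac{p^{r(n+1)}z^{s-r}\sym_p(t)}{[r]!\,[s]!\,[t]!}.
\end{equation}
Since $\psi_2(p^{s-r})$ is the eigenvalue of $R(1,p^{s-r})$, we conclude as in
Theorem \ref{Tp}.
\end{proof}

With $\kappa$ as above, Walling's operators are
\begin{align*}
\widetilde T_j(p^2)&=\sum_{i=0}^j\kappa^i\bbeta_p(n-j+i,i)\,T_{j-i}(p^2),\\
T'_j(p^2)&=\sum_{i=0}^j(-1)^ip^{i(i-1)/2}\bbeta_p(n-j+i,i)\,
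\widetilde T_{j-i}(p^2)R(1,p^{-i}).
\end{align*}
Both substitutions are unitriangular. So, together with $R(1,p)$, the
$T'_j(p^2)$ generate the same algebra as the $T_j(p^2)$.

\begin{cor}\label{eigenjp}
We have $\E_{W,\psi}|T'_j(p^2)=\lambda'_{j;\psi}(p^2)\E_{W,\psi}$ with
$\lambda'_{j;\psi}(p^2)$ as in \eqref{lamj}. If $\stufe$ is square-free, the
same holds for $\E_\sigma$ and $\widetilde\E_\sigma$, with
$\psi_2=\overline\chi_{\stufe_n}^2$.
\end{cor}

\begin{proof}
Put
$$\mathbf a(x)=\sum_{i\ge0}\frac{x^i}{[i]!},\qquad
\mathbf b(x)=\sum_{i\ge0}\frac{p^{i(i-1)/2}x^i}{[i]!},\qquad
\mathbf s(x)=\sum_{i\ge0}\frac{\sym_p(i)x^i}{[i]!}.$$
By \eqref{gauss}, $\mathbf a(x)\mathbf b(-x)=1$. Sorting the symmetric
$t\times t$ matrices by rank gives $\sum_i\bbeta(t,i)\sym_p(i)=p^{t(t+1)/2}$,
that is, $\mathbf s(x)\mathbf a(x)=\mathbf b(px)$.

To a sequence $\lambda_0,\ldots,\lambda_n$ attach the series
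$\sum_j\lambda_j\frac{[n-j]!}{[n]!}x^j$ modulo $x^{n+1}$. Let
$\omega=\overline\psi_2(p)=\kappa p^{n+1}/z$. By \eqref{sumTj}, the eigenvalues
of the $T_j(p^2)$ in type $\psi$ give the series
$\mathbf a(\omega x)\mathbf a(\kappa zx)\mathbf s(\kappa x)$. Passing to the
$\widetilde T_j(p^2)$ multiplies it by $\mathbf a(\kappa x)$, and passing on to
the $T'_j(p^2)$ multiplies it by $\mathbf b(-\omega x)$. The result is
$\mathbf a(\kappa zx)\mathbf b(p\kappa x)$. By \eqref{gauss}, the eigenvalue of
$T'_j(p^2)$ is therefore $\bbeta(n,j)\kappa^j\prod_{i=1}^j(z+p^i)$, which is
\eqref{lamj}.
\end{proof}

\section{Lemmas}

\begin{lem}\label{count}
Let $q$ be any prime, and let $C$ be the span of the last $c$ standard row
vectors in $\F_q^{b+c}$.

{\rm(a)} There are $q^{x(c-y)}\bbeta_q(b,x)\bbeta_q(c,y)$ subspaces $J$ with
$\dim J=x+y$ and $\dim(J\cap C)=y$.

{\rm(b)} For each such $J$ there is $G_J\in SL_{b+c}(\Z)$ such that
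$Y\mapsto G_JY\,{}^tG_J$ maps the $Y\in\Y(b,c)$ with radical $J$ bijectively
onto the matrices $\diag(V,0)$ with $V\in\Y(b-x,c-y)$ invertible.
\end{lem}

\begin{proof}
(a) Choose $J\cap C$, the image of $J$ in $\F_q^{b+c}/C$, and a linear map from
this image to $C/(J\cap C)$.

(b) The elements of $\Y(b,c)$ are the symmetric bilinear forms that vanish on
$C\times C$. Those with radical $J$ are the nondegenerate forms on
$\F_q^{b+c}/J$ that vanish on the image of $C$. For the rows of $G_J$ modulo $q$
take, in order, bases of a complement of $J+C$, of a complement of $J\cap C$ in
$C$, and of $J$. Scale one row to make the determinant 1, and lift by (F1).
\end{proof}

\begin{lem}\label{mean}
Let $\Phi$ be as in \eqref{Phi}, with $h=h_d\ne0$.

{\rm(a)} If $e=r+b+c$ and $U\in\Z^{r,r}_{\sym}$ is invertible modulo $q$, then
$$\Av_{Y\in\Y(b,c)}\Phi\big(\diag(U/q^2,Y/q)\big)
=\overline\chi_q(\det U)\,z^{d-e-r}\brho_d(b,c).$$

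{\rm(b)} If $Z=\diag(qI_a,I_{e-a})$, then
$$\Av_{Y\in\Z^{e,e}_{\sym}}\Phi(Z^{-1}YZ^{-1})
=\sum_{b=0}^az^{d-e-a+b}\brho_b(a,0)\,\brho_d(b,e-a).$$
\end{lem}

\begin{proof}
(a) Sort the $Y$ by their radicals. By Lemma \ref{count}(b) and \eqref{inv}, a
matrix $Y$ of nullity $d'$ contributes $\Phi(\diag(0_{d'},U/q^2,V/q))$, with $V$
of size $b+c-d'$ and invertible modulo $q$. Clearing denominators in the rows of
the pair in \eqref{Phi} gives
$$(I_{d'}\ 0)\oplus(q^2I\ \,U)\oplus(qI\ \,V)\oplus(0\ I_{n-e}),$$
which lies in $\Pair(\Z)$ by (F2). So the contribution is zero unless $d'=d$. In
that case, by \eqref{value}, it is
$$z^{-2r-(b+c-d)}\,\overline\chi_q(\det U\det V)
=z^{d-e-r}\,\overline\chi_q(\det U\det V).$$
Summing over $V$, and then over the radicals by Lemma \ref{count}(a), produces
the sum in \eqref{rho}. Finally, $\#\Y(b,c)=q^{b(b+1)/2+bc}$.

(b) Modulo integral matrices,
$$S=Z^{-1}YZ^{-1}=\begin{pmatrix}Y_1/q^2&Y_2/q\\{}^tY_2/q&0\end{pmatrix},$$
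where $Y_1$ has size $a$ and varies modulo $q^2$, and $Y_2$ varies modulo $q$.
First fix $Y_1$ modulo $q$, with nullity $b$. By \eqref{inv} and Lemma
\ref{count}(b) with $c=0$, we may assume that $Y_1\equiv\diag(U,0_b)\ (q)$ with
$U$ invertible modulo $q$. Regrouping the blocks,
$$S=\begin{pmatrix}U/q^2&K/q\\{}^tK/q&Y'/q\end{pmatrix},$$
where $K$ is integral and, for each $U$ modulo $q^2$ and each $K$, the block $Y'$
runs over $\Y(b,e-a)$. Choose an integral $E\equiv-q\,{}^tKU^{-1}\ (q^2)$, and
let $G=\left(\begin{smallmatrix}I&0\\E&I\end{smallmatrix}\right)$. As $q|E$, the
matrix $GS\,{}^tG$ differs from $\diag(U/q^2,Y'/q)$ by an integral matrix. So by
(a) with $r=a-b$, the mean of $\Phi(S)$ for this class of $Y_1$ is
$$\overline\chi_q(\det U)\,z^{d-e-a+b}\brho_d(b,e-a).$$
By Lemma \ref{count}, the sum of $\overline\chi_q(\det U)$ over all classes
$Y_1$ of nullity $b$ is $\bbeta(a,b)\sym_q^\chi(a-b)$. Dividing by the total
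number $q^{a(a+1)/2}$ of classes gives $\brho_b(a,0)$.
\end{proof}

\end{document}
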